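\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\def\ed{\mathrm{d}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\Ric{\mathrm{Ric}}
\def\half{\tfrac12}
\def\LL{\mathcal{L}}
\def\WW{\mathcal{W}}
\def\GG{\mathcal{G}}
\def\XX{\mathcal{X}}
\def\CC{\mathcal{C}}
\def\DD{\mathcal{D}}
\def\HH{\mathcal{H}}
\def\UU{\mathcal{U}}
\def\VV{\mathcal{V}}
\def\bA{\mathbb{A}}
\def\bB{\mathbb{B}}
\def\bF{\mathbb{F}}
\def\pd{\partial}

\title{A consistent truncation for D5-brane defects\\ in gauged supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Domokos and Royston found that the super-Yang--Mills theory on probe D5-branes wrapping $AdS_4\times S^2$ truncates consistently to four dimensions. They conjectured that this survives the coupling to five-dimensional gauged supergravity. We prove a probe version of the conjecture in the sector without three-form flux, which contains the metric, fifteen $SO(6)$ gauge fields, twenty scalars and the axio-dilaton. The truncation holds, fermions included, on every solution that is invariant under reflection through the branes. No supersymmetry or continuous isometry is needed, and the two-sphere may be squashed and fibered. The five-dimensional field equations turn the brane action into the Hopf reduction of an $SU(2)$-invariant gauge theory in seven dimensions, and this explains the consistency. The same mechanism covers massive defects. An explicit example shows that the reflection symmetry cannot simply be dropped.
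\end{abstract}

\tableofcontents

\section{Introduction and summary}

Many holographic backgrounds were first found in five-dimensional gauged supergravity. They solve the ten-dimensional equations because type IIB supergravity truncates consistently on $S^5$ \cite{CLPST,LSW,BHS}. Flavor branes usually spoil this economy. One has to uplift the background, embed the branes, and solve their equations on a warped and squashed internal cycle.

In this paper we show that the last steps can be avoided for the D5-branes of the defect AdS/CFT correspondence \cite{KR,DFO}. Domokos and Royston \cite{DR} showed that $N_f$ such branes are described by a six-dimensional super-Yang--Mills (SYM) theory when $N_c\gg g_sN_c\gg1$ and $N_f\ll N_c/\sqrt{g_sN_c}$. They also showed that this theory truncates consistently to $\mathcal N=4$ SYM on $AdS_4$, and they extended the result to a one-parameter family of massive defects. In all of these cases the ambient geometry is $AdS_5\times S^5$ and the wrapped sphere is round.

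Two questions were left open in section 5 of \cite{DR}. The first is why the truncation works, given that it keeps modes that are not singlets on the sphere. The second is whether it can be combined with the truncation of the closed strings. The authors conjectured that it can. They proposed to expand the Myers action \cite{Myers} to second order in the open string variables, keep all orders in the closed string fields, and insert both reduction ans\"atze. Later work treated other brane intersections \cite{DR2}, the dual field theory \cite{DR3}, and correlators of SYM on rigid $AdS_4$ \cite{NR}. There are also truncations to supergravity fields living on a brane solution; see \cite{LSW2}. To our knowledge neither question has been answered.

\subsection{Summary of results}

Our main result is the following. Take any solution of maximal five-dimensional gauged supergravity in which the two-forms and the $\mathbf{10}+\overline{\mathbf{10}}$ scalars vanish. Suppose it is invariant under the reflection \eqref{sigma}, and place probe D5-branes on the fixed locus of the reflection in the uplift. Then the ansatz \eqref{ansatz} solves the full nonlinear equations of the six-dimensional Yang--Mills theory if and only if the four-dimensional fields solve the equations of the reduced action. The gauge group is arbitrary and is not reduced.

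The main points are these:
\begin{itemize}
\item The proof rests on an identity, \eqref{identity}, that holds for all six-dimensional fields and not only for the truncated ones. After a linear change of variables, the Lagrangian has no explicit dependence on the two-sphere. The identity uses the five-dimensional scalar, Einstein and Yang--Mills equations.

\item We obtain all bosonic couplings of the defect to this sector of supergravity in closed form, \eqref{LH} with \eqref{subs}. The fermionic couplings are fixed by the cubic bosonic ones. The backgrounds include black branes, anisotropic plasmas and Coulomb branch flows, and they may depend on time.

\item The same variables give a truncation for massive defects in any D3-brane background whose harmonic function is rotationally invariant along the D5-branes. The family in \cite{DR} is a special case.

\item The conjecture is false without some restriction. The ansatz already fails for a defect that solves its own equations of motion in $AdS_5$ but has extrinsic curvature.
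\end{itemize}

The use of the Hopf fibration to explain a two-sphere reduction is due, in gravity, to Cveti\v c, Gibbons, L\"u and Pope \cite{CGibLP}. In gauge theory on round spheres it relates SYM on $\mathbb R\times S^3$, SYM on $\mathbb R\times S^2$ and the plane wave matrix model \cite{MSV,KKP,LM,ITT}, and our variables generalize the ones used there. What is new is that the D5-brane action has this structure, and that it keeps it on every background in the class above.

We do not treat three-form fluxes, so the conjecture remains open for that part of the maximal theory. We work in the probe and Yang--Mills approximations of \cite{DR}, and we use the same minimal non-abelian completion of the fermion action. The bosonic results do not depend on that completion.

Section \ref{sec:branes} describes the backgrounds and the brane action. Section \ref{sec:hopf} proves the identity. Section \ref{sec:ct} derives the truncation, with examples and limitations, and section \ref{sec:future} concludes. Two appendices contain the expansion of the Myers action and some formulae on the sphere.

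\section{Branes and backgrounds}\label{sec:branes}

\subsection{Five-dimensional supergravity and its uplift}

The fields are a metric $g_{MN}$, $SO(6)$ gauge fields $W^{IJ}$, a positive symmetric unimodular matrix $T_{IJ}$, the dilaton $\varphi$ and the axion $\chi$. We set the AdS radius to one and define
\begin{equation}
\WW=\ed W+W\wedge W~,\qquad J=T^{-1}DT~,\qquad \GG=T^{-1}\WW\,T^{-1}~.
\end{equation}
Apart from a Chern--Simons term, the Lagrangian is \cite{CLPST}
\begin{equation}
\mathcal R-\tfrac14\tr J_MJ^M+\tfrac18\tr\GG_{MN}\WW^{MN}-V-\half(\pd\varphi)^2-\half e^{2\varphi}(\pd\chi)^2~,
\end{equation}
with $V=\tr T^2-\half(\tr T)^2$. Our Hodge star obeys $\alpha\wedge\star\alpha=|\alpha|^2\epsilon$, where $\epsilon$ is the volume form. We will need the equations of motion
\begin{align}
D_MJ^M&=4T^2-2T\tr T+\half\GG_{MN}\WW^{MN}+\lambda\,\mathbf 1~,\label{eomT}\\
D{\star\GG}_{IJ}&=-\star(J-J^T)_{IJ}-\tfrac18\epsilon_{IJK_1\cdots K_4}\WW^{K_1K_2}\wedge\WW^{K_3K_4}~,\label{eomW}\\
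\Ric_{MN}&=\tfrac14\tr\big(J_MJ_N-\GG_{ML}\WW_N{}^L\big)+\half\pd_M\varphi\,\pd_N\varphi+\half e^{2\varphi}\pd_M\chi\,\pd_N\chi-\half\lambda\,g_{MN}~,\label{eomg}\\
\Box\varphi&=e^{2\varphi}(\pd\chi)^2~.\label{eomphi}
\end{align}
Here $\lambda=-\frac23V-\frac1{12}\tr\GG_{MN}\WW^{MN}$ makes \eqref{eomT} traceless.

Let $Y^I$ be a unit vector on $S^5$, with $DY=\ed Y+WY$ and $\Delta=YTY$. The ten-dimensional Einstein-frame metric $G$ and five-form $F_5=\Lambda+\star_{10}\Lambda$ are \cite{CLPST}
\begin{align}
\ed s_{10}^2&=\Delta^{1/2}\ed s_5^2+\Delta^{-1/2}\,DY\,T^{-1}DY~,\label{metric}\\
\Lambda&=(2\,YT^2Y-\Delta\tr T)\,\epsilon_5+{\star J}_{IK}Y^K\wedge DY^I-\half{\star\GG}_{IJ}\wedge DY^I\wedge DY^J~,\label{Lambda}\\
\star_{10}\Lambda&=-\frac1{12\Delta}\,\epsilon_{I_1\cdots I_6}\WW^{I_1I_2}\wedge DY^{I_3}\wedge DY^{I_4}\wedge DY^{I_5}\,(TY)^{I_6}+\cdots~.\label{starLambda}
\end{align}
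The omitted terms have at least four factors of $DY$. The axio-dilaton lifts trivially.\footnote{With our Hodge star, the first term of \eqref{Lambda} has the opposite sign to the one printed in \cite{CLPST}. The relative signs are fixed by $\ed F_5=0$. Its part with one $DY$ is $\epsilon_5\wedge DY^I\,(D_MJ^M-4T^2+2T\tr T-\half\GG_{MN}\WW^{MN})_{IK}Y^K$, which gives \eqref{eomT}. Its part with two gives \eqref{eomW}.}

\subsection{Brane configuration}

Split $I=(i,a)$, with $i=1,2,3$ and $a=4,5,6$, and let $S=\mathrm{diag}(\mathbf 1_3,-\mathbf 1_3)$. We assume that the five-dimensional spacetime has an isometric involution $\sigma$ whose fixed set is a timelike hypersurface $M_4$, and that
\begin{equation}\label{sigma}
\sigma^*T=STS~,\qquad\sigma^*W=SWS~,\qquad\sigma^*\varphi=\varphi~,\qquad\sigma^*\chi=-\chi~.
\end{equation}
Combined with $Y\to SY$, this preserves $G$ and reverses $F_5$. These are the parities of an O5 projection, although we introduce no orientifold plane. The D5-branes wrap the fixed locus $M_6$. It is the two-sphere bundle over $M_4$ given by $Y^a=0$ and $Y^i=n^i$, with $n$ a unit three-vector.

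Choose Gaussian coordinates $\ed s_5^2=\ed y^2+\gamma_{\mu\nu}\ed x^\mu\ed x^\nu$, with $\epsilon_5=\ed y\wedge\epsilon_4$. Parallel transport from $M_4$ sets $W_y=0$ without spoiling \eqref{sigma}. Then $\gamma$ is even in $y$, and
\begin{equation}
T=\begin{pmatrix}P&yN\\yN^T&Q\end{pmatrix}+O(y^2)~,\qquad
W=\begin{pmatrix}W^{(r)}&yE\\-yE^T&W^{(z)}\end{pmatrix}+O(y^2)~,
\end{equation}
where the terms of order $y^2$ are block diagonal. Primes denote $y$-derivatives at $y=0$, so that the upper block of $T$ is $P+\half y^2P''+\cdots$. We abbreviate
\begin{equation}
\begin{gathered}
p=\det P~,\qquad\tau=\tr P~,\qquad q=\tr Q~,\qquad t=\tau+q~,\qquad\rho=e^{\varphi/2}p^{-1/2}~,\\
j_\mu=P^{-1}D_\mu P~,\qquad\hat\jmath_\mu=j_\mu+\pd_\mu\ln\rho~,\qquad\hat E_\mu=P^{-1}E_\mu Q^{-1}~,\\
R_i=\half\epsilon_{ijk}\WW^{jk}~,\qquad Z_a=\half\epsilon_{abc}\WW^{bc}~,\qquad
\mathcal N=NQ^{-1}N^T~,\qquad\mathcal E=E_\mu Q^{-1}E^{\mu T}~.
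\end{gathered}
\end{equation}
All of these are fields on $M_4$. For two-forms on $M_4$ we write $\alpha\wedge\beta=(\alpha\diamond\beta)\,\epsilon_4$.

Now evaluate at $y=0$ the $ij$ block of \eqref{eomT}, the $yy$ component of \eqref{eomg}, equation \eqref{eomphi}, and the $ia$ block of \eqref{eomW}. They read
\begin{align}
P''&=\mathcal N-\mathcal E+\lambda P+\Pi~,\label{Ppp}\\
\Ric_{yy}&=\half\tr P^{-1}(\mathcal N+\mathcal E)+\half e^{2\varphi}\chi'^2-\half\lambda~,\label{Ryy}\\
\varphi''&=e^{2\varphi}\chi'^2-D_\mu D^\mu\varphi~,\label{phipp}\\
D_\mu\hat E^\mu_{ia}&=(NQ^{-1}-P^{-1}N)_{ia}-R_i\diamond Z_a~,\label{gauss}
\end{align}
where
\begin{equation}\label{Pi}
\Pi=-PD_\mu j^\mu+4P^3-2tP^2+\half\WW^{(r)}_{\mu\nu}P^{-1}\WW^{(r)\mu\nu}~.
\end{equation}

\subsection{The Yang--Mills action on the D5-branes}

The bosonic fields on $M_6$ are a gauge field $A$ and an adjoint-valued normal vector $\Phi=\xi\,\pd_y+\zeta^a\pd_a$, where $\pd_a=\pd/\pd Y^a$. As in \cite{DR}, the fields are anti-Hermitian, $\Tr$ is positive definite, and $2\pi\ell_s^2$ is absorbed into $\Phi$. The Yang--Mills action is the part of the Myers action of second order in $F$, $D\Phi$, $[\Phi,\Phi]$ and $\Phi$. We write it as
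\begin{equation}
S_{\rm ym}=-\frac1{g_{{\rm ym}_6}^2}\int_{M_6}\Tr\LL_6\;\epsilon_4\wedge\omega~,\qquad\omega=\half\epsilon_{ijk}\,n^iDn^j\wedge Dn^k~,
\end{equation}
with $Dn=\ed n+W^{(r)}n$. The trace is understood in all Lagrangians below, and $\simeq$ means equality up to a total derivative.

Let $\hat\pd_\mu$ be the lift of $\pd_\mu$ to $M_6$ that is annihilated by $Dn$. On $M_6$, $D_\mu$ denotes the fully covariant derivative along $\hat\pd_\mu$, so that $D_\mu n=0$. The gauge-covariant gradient on the unit sphere is $\nabla$. We regard it as a three-vector orthogonal to $n$, and likewise for $f_\mu$ in
\begin{equation}
F=\half F_{\mu\nu}\,\ed x^\mu\wedge\ed x^\nu+\ed x^\mu\wedge(f_\mu\cdot Dn)+B\,\omega~.
\end{equation}
On the branes $\Delta=nPn$. We also set $\Delta_k=nP^kn$ and, for three-vectors $u$ and $v$,
\begin{equation}\label{bracket}
\langle u,v\rangle:=\Delta\,uPv-(nPu)(nPv)=p\,(n\times u)P^{-1}(n\times v)~.
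\end{equation}

In appendix \ref{app:myers} we expand the Myers action and use \eqref{Ppp}--\eqref{phipp} to eliminate the second $y$-derivatives. The result is $\LL_6\simeq\LL_{\rm I}+\cdots+\LL_{\rm V}$, with
\begin{align}
\LL_{\rm I}={}&\frac1{4\rho p}F_{\mu\nu}F^{\mu\nu}-\frac1{2p}\,\xi F^{\mu\nu}\,nPR_{\mu\nu}+\frac\rho{4p}\,\xi^2\,(nPR_{\mu\nu})(nPR^{\mu\nu})~,\nonumber\\
\LL_{\rm II}={}&\frac1{2\rho p}\langle f_\mu,f^\mu\rangle+\xi\,(n\times f_\mu)\cdot j^\mu n+\frac{\rho\Delta}2D_\mu\xi D^\mu\xi-\frac\rho2\,\xi^2\,nP(D_\mu\hat\jmath^\mu)n~,\nonumber\\
\LL_{\rm III}={}&\frac\Delta{2\rho}B^2+(2\Delta_2-t\Delta)\,\xi B+\frac{\rho\Delta}2\langle\nabla\xi,\nabla\xi\rangle
+\frac\rho2\,\xi^2\big[4\Delta_3-2t\Delta_2+\Delta(t\tau-2\tr P^2)\big]~,\nonumber\\
\LL_{\rm IV}={}&\frac\rho2\,Q^{-1}_{ab}\Big(D_\mu\zeta^aD^\mu\zeta^b+\langle\nabla\zeta^a,\nabla\zeta^b\rangle+\rho^2p\Delta\,[\xi,\zeta^a][\xi,\zeta^b]\Big)+\UU~,\nonumber\\
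\LL_{\rm V}={}&B\,nNQ^{-1}\zeta+(n\times f_\mu)\cdot\hat E^\mu\zeta+\zeta^aF\diamond Z_a\nonumber\\
&+\rho\,\xi\Big(nN\zeta-nE^\mu Q^{-1}D_\mu\zeta-Q^{-1}_{ab}\langle P^{-1}N_a,\nabla\zeta^b\rangle\Big)~.\label{L6}
\end{align}
Here $N_a$ is a column of $N$, only $F_{\mu\nu}$ enters $F\diamond Z_a$, and
\begin{equation}\label{U}
\UU=\frac\rho2\,\zeta(Q-\tau)\zeta+e^{2\varphi}\chi'\,\zeta^4[\zeta^5,\zeta^6]+\frac{\rho^3p}4\,Q^{-1}_{ac}Q^{-1}_{bd}[\zeta^a,\zeta^b][\zeta^c,\zeta^d]~.
\end{equation}
These expressions make sense for any compact gauge group. Most of their coefficients depend on $n$, so they mix different spherical harmonics already at the linearized level.

\section{A hidden three-sphere}\label{sec:hopf}

\subsection{Hopf variables}

Let $e_i$ be the standard basis of $\mathbb R^3$ and let $K_i=e_i\times n$ be the vector fields that rotate the sphere. They need not be isometries of the induced metric, but they preserve $\epsilon_4\wedge\omega$. They satisfy $n^iK_i=0$ and
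\begin{equation}\label{algebra}
\begin{gathered}
\hat\pd_\mu=\pd_\mu+\half\epsilon_{ijk}W_\mu^{ij}K_k~,\\
[K_i,K_j]=-\epsilon_{ijk}K_k~,\qquad[\hat\pd_\mu,K_i]=-W_\mu^{ij}K_j~,\qquad[\hat\pd_\mu,\hat\pd_\nu]=R_{\mu\nu}\cdot K~.
\end{gathered}
\end{equation}
We trade $A$ and $\xi$ for
\begin{equation}\label{hopfvars}
a_\mu=A(\hat\pd_\mu)~,\qquad\XX_i=A(K_i)+u_i~,\qquad u:=\rho\,\xi\,Pn~.
\end{equation}
This is a pointwise invertible change of variables, because $n\cdot\XX=\rho\Delta\,\xi$. Nothing has been truncated, and all fields still depend on $x$ and $n$.

Treating $\XX_i$ as a connection along $K_i$, we define the field strengths
\begin{align}
\bF_{\mu\nu}&=\hat\pd_\mu a_\nu-\hat\pd_\nu a_\mu+[a_\mu,a_\nu]-R_{\mu\nu}\cdot\XX~,\nonumber\\
\bF_{\mu i}&=\hat\pd_\mu\XX_i+W_\mu^{ij}\XX_j-K_ia_\mu+[a_\mu,\XX_i]~,\nonumber\\
\bB_i&=\XX_i+\epsilon_{ijk}\big(K_j\XX_k+\half[\XX_j,\XX_k]\big)~.\label{curvatures}
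\end{align}
We also define a covariant derivative and a Chern--Simons density,
\begin{equation}
\DD_i\zeta=K_i\zeta+[\XX_i,\zeta]~,\qquad\CC=\half\XX_i\big(\XX_i+\epsilon_{ijk}K_j\XX_k\big)+\XX_1[\XX_2,\XX_3]~.
\end{equation}
The latter obeys $\delta\CC\simeq\delta\XX\cdot\bB$. From these ingredients we build
\begin{align}
\LL_H={}&\frac1{4\rho p}\bF_{\mu\nu}\bF^{\mu\nu}+\frac1{2\rho}\bF_\mu P^{-1}\bF^\mu+\frac1{2\rho}\big(\bB P\bB-2q\,\CC\big)\nonumber\\
&+\frac\rho2\,Q^{-1}_{ab}\Big(D_\mu\zeta^aD^\mu\zeta^b+p\,P^{-1}_{ij}\DD_i\zeta^a\DD_j\zeta^b\Big)+\UU\nonumber\\
&+\bB\cdot NQ^{-1}\zeta+\bF_\mu\cdot\hat E^\mu\zeta+\zeta^a\,\bF\diamond Z_a~.\label{LH}
\end{align}
Call an expression \emph{homogeneous} if it is a polynomial in the new fields and their $\pd_\mu$ and $K_i$ derivatives, with coefficients that depend on $x$ only. By inspection $\LL_H$ is homogeneous. We claim that
\begin{equation}\label{identity}
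\LL_6\simeq\LL_H~.
\end{equation}

\subsection{Matching the two actions}

First express the field strengths in the old variables. The formula $F(U,V)=UA(V)-VA(U)+[A(U),A(V)]-A([U,V])$, together with \eqref{algebra} and \eqref{curl}, gives
\begin{align}
\bF_{\mu\nu}&=F_{\mu\nu}-\rho\,\xi\,nPR_{\mu\nu}~,\nonumber\\
\bF_\mu&=n\times f_\mu+D_\mu u=n\times f_\mu+\rho P\big(nD_\mu\xi+\xi\,\hat\jmath_\mu n\big)~,\nonumber\\
\bB&=Bn+\rho\,w+\rho\,\xi\,(2P-\tau)n~,\qquad w:=\Delta\nabla\xi-(nP\nabla\xi)\,n~,\nonumber\\
\DD\zeta^a&=n\times\nabla\zeta^a+\rho\,Pn\,[\xi,\zeta^a]~.\label{dictionary}
\end{align}
There is no $[u_i,u_j]$ term, since every $u_i$ is proportional to $\xi$. We now match the five groups in \eqref{L6} in turn.

\paragraph{I.} Squaring the first line of \eqref{dictionary} shows that the first term of \eqref{LH} is $\LL_{\rm I}$.

\paragraph{II.} Put $M=\rho P$, so that $D_\mu M=M\hat\jmath_\mu$ is symmetric. Since $n\times f_\mu$ is orthogonal to $n$,
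\begin{align}
\half\bF_\mu M^{-1}\bF^\mu={}&\frac1{2\rho p}\langle f_\mu,f^\mu\rangle+\xi\,(n\times f_\mu)\cdot j^\mu n+\frac{\rho\Delta}2D_\mu\xi D^\mu\xi\nonumber\\
&+\xi D_\mu\xi\;nM\hat\jmath^\mu n+\half\xi^2\,nM\hat\jmath_\mu\hat\jmath^\mu n~.
\end{align}
Integrating by parts turns the second line into $-\half\xi^2\,nM(D_\mu\hat\jmath^\mu)n$. The total is $\LL_{\rm II}$.

\paragraph{III.} We have $nPw=0$ and $wPw=\Delta\langle\nabla\xi,\nabla\xi\rangle$. Hence
\begin{align}
\frac1{2\rho}\bB P\bB={}&\frac\Delta{2\rho}B^2+(2\Delta_2-\tau\Delta)\,\xi B+\frac{\rho\Delta}2\langle\nabla\xi,\nabla\xi\rangle\nonumber\\
&+2\rho\,\xi\,wP^2n+\frac\rho2\,\xi^2\big(4\Delta_3-4\tau\Delta_2+\tau^2\Delta\big)~.
\end{align}
By \eqref{ibp2}, $2\xi\,wP^2n\simeq\xi^2(\tau\Delta_2-\Delta\tr P^2)$. The result is then $\LL_{\rm III}$ with $t$ replaced by $\tau$.

The Chern--Simons term supplies the rest. At $\xi=0$ we have $\bB=Bn$, while a variation of $A$ gives $n\cdot\delta\XX=0$. Thus $\CC\simeq0$ at $\xi=0$. Integrating $\delta\CC\simeq\delta\XX\cdot\bB$ along the path $s\xi$, $0\le s\le1$, gives
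\begin{equation}
\CC\simeq\rho\Delta\,\xi B+\half\rho^2\xi^2\,(2\Delta_2-\tau\Delta)~.
\end{equation}
Adding $-q\,\CC/\rho$ therefore restores $t=\tau+q$, and we obtain $\LL_{\rm III}$.

\paragraph{IV.} The two terms of $\DD\zeta^a$ in \eqref{dictionary} are orthogonal with respect to $P^{-1}$. By \eqref{bracket}, the second line of \eqref{LH} is $\LL_{\rm IV}$.

\paragraph{V.} We apply \eqref{ibp1} with $v=NQ^{-1}\zeta$ to the first term in the last line of \eqref{LH}. In the second term we integrate $D_\mu u$ by parts. This gives
\begin{align}
\bB\cdot NQ^{-1}\zeta&\simeq B\,nNQ^{-1}\zeta-\rho\,\xi\,Q^{-1}_{ab}\langle P^{-1}N_a,\nabla\zeta^b\rangle+\rho\,\xi\,nPNQ^{-1}\zeta~,\nonumber\\
\bF_\mu\cdot\hat E^\mu\zeta&\simeq(n\times f_\mu)\cdot\hat E^\mu\zeta-\rho\,\xi\,nE^\mu Q^{-1}D_\mu\zeta-\rho\,\xi\,nP(D_\mu\hat E^\mu)\zeta~,\nonumber\\
\zeta^a\,\bF\diamond Z_a&=\zeta^aF\diamond Z_a-\rho\,\xi\,(Pn)_i\,(R_i\diamond Z_a)\,\zeta^a~.
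\end{align}
By \eqref{gauss}, the last terms of these three lines add up to $\rho\,\xi\,nN\zeta$. The sum is $\LL_{\rm V}$, and this completes the proof of \eqref{identity}.

The identity has a geometric meaning. Write $S^2=U(1)\backslash SU(2)$. The $K_i$ are the projections of a basis of left-invariant vector fields on $SU(2)$. If we replace them by those vector fields, \eqref{LH} defines a seven-dimensional gauge theory on a three-sphere bundle over $M_4$, invariant under the left action of $SU(2)$. The D5-brane theory is its $U(1)$-invariant sector. The truncation in section \ref{sec:ct} will be its $SU(2)$-invariant sector.

\subsection{Fermions}\label{sec:fermions}

The fermions need no further computation of the background, because their couplings are tied to the cubic couplings of the bosons.

In this subsection we use the string-frame metric $G^s=e^{\varphi/2}G$, for which the brane measure is $\rho\Delta\,\epsilon_4\wedge\omega$. The fermion $\Psi$ is a Majorana--Weyl spinor of the rank-ten bundle $\mathsf T\oplus\mathsf N$, the sum of the tangent and normal bundles of $M_6$. Give this bundle the direct sum connection. Let $e_A$ be any orthonormal frame, not necessarily adapted to the splitting, and let $\omega_{ABC}$ be the connection coefficients. A frame vector differentiates fields through its tangential part.

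Collect the bosons into $\bA_A=A(e_A)+G^s(\Phi,e_A)$. Define a three-form $\HH$ with two tangent legs and one normal leg by writing the five-form coupling in \eqref{WZ} as the measure times $\half\HH^{m\alpha\beta}\Phi_mF_{\alpha\beta}$. The fermion Lagrangian is then
\begin{equation}\label{Lf}
\LL_f=\frac i2\,\rho\Delta\,\overline\Psi\Big[\Gamma^A\big(e_A+\mathrm{ad}\,\bA_A\big)+\tfrac14h_{ABC}\Gamma^{ABC}+c\,e^\varphi\,\pd_{\underline y}\chi\,\Gamma^{\underline{456}}\Big]\Psi~,
\end{equation}
where underlined indices are orthonormal, $c$ is a number whose value we will not need, and
\begin{equation}\label{h}
h_{ABC}=\omega_{[ABC]}+\tfrac16\HH_{ABC}~.
\end{equation}

To see this, start from the $\kappa$-fixed quadratic action of \cite{MRVV}. At zero worldvolume flux and zero three-form flux it consists of the Dirac operator, a dilaton gradient term, and terms linear in $e^\varphi F_5$ and $e^\varphi\ed\chi$. The only nonzero bilinear without derivatives is $\overline\Psi\Gamma^{ABC}\Psi$, so terms with a single gamma matrix drop out. This bilinear decomposes as
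\begin{equation}\label{decomp}
\Lambda^3\mathsf T\ \oplus\ (\Lambda^2\mathsf T\otimes\mathsf N)\ \oplus\ (\mathsf T\otimes\Lambda^2\mathsf N)\ \oplus\ \Lambda^3\mathsf N~.
\end{equation}
On $M_6$, $\ed\chi$ is normal and so couples only to the last summand. The five-form has one or three normal legs. By self-duality it is determined by $\HH$, and it couples only to the second summand, with a universal coefficient. That coefficient was computed on $AdS_4\times S^2$ in \cite{DR}, where $\HH_{\underline{\theta\phi y}}=4$ and the mass term is $\Gamma^{\underline{\theta\phi y}}$. This fixes the $\frac16$ in \eqref{h}. The term $\mathrm{ad}\,\bA_A$ is the non-abelian completion adopted in \cite{DR}.

Now consider the vectors
\begin{equation}\label{frame}
\hat\pd_\mu~,\qquad K_i+(p\Delta)^{-1/2}(Pn)_i\,\pd_y~,\qquad\Delta^{1/2}\pd_a~.
\end{equation}
Evaluating $\bA$ on them gives $a_\mu$, $\XX_i$ and $e^{\varphi/2}(Q^{-1}\zeta)_a$. By \eqref{induced} and \eqref{bracket}, their Gram matrix in the metric $G$ is $\Delta^{1/2}\,\mathrm{diag}(\gamma,P/p,Q^{-1})$. We can therefore take $e_A=\Delta^{-1/4}\tilde e_A$, where the $\tilde e_A$ are combinations of \eqref{frame} with coefficients that depend on $x$ only. This frame is defined on the whole sphere, and it lifts to the spin bundle because the sphere is simply connected. Both $\tilde\bA_A=\Delta^{1/4}\bA_A$ and $\tilde e_A\tilde\bA_B$ are homogeneous.

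Apart from scalar masses, the DBI part of the bosonic Lagrangian is $\simeq\frac14\rho\Delta\,F_{AB}F^{AB}$, with $F_{AB}=2e_{[A}\bA_{B]}+2\omega_{[AB]}{}^C\bA_C+[\bA_A,\bA_B]$. Adding the five-form coupling, the terms cubic in the fields are
\begin{equation}\label{cubic}
\rho\,(\tilde e_A\tilde\bA_B)[\tilde\bA^A,\tilde\bA^B]+\rho\,\Delta^{1/4}h_{ABC}\,\tilde\bA^A[\tilde\bA^B,\tilde\bA^C]~,
\end{equation}
together with the axion term in \eqref{U}. Derivatives of $\Delta$ drop out because $\Tr\tilde\bA_B[\tilde\bA^A,\tilde\bA^B]=0$.

The first term of \eqref{cubic} and the axion term are homogeneous. Since \eqref{identity} holds order by order in the fields, the Euler--Lagrange derivative of the second term must be homogeneous as well. This is true for every gauge algebra, and $h$ does not depend on the gauge algebra. Hence $\Delta^{1/4}h_{ABC}$ is independent of $n$. So is $\Delta^{1/4}\pd_{\underline y}\chi=e^{-\varphi/4}\chi'$. Setting $\Psi=\Delta^{-3/8}\psi$ in \eqref{Lf} now gives
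\begin{equation}\label{Lf2}
\LL_f=\frac i2\,\rho\,\overline\psi\Big[\Gamma^A\big(\tilde e_A+\mathrm{ad}\,\tilde\bA_A\big)+\tfrac14\Delta^{1/4}h_{ABC}\Gamma^{ABC}+c\,e^{3\varphi/4}\chi'\,\Gamma^{\underline{456}}\Big]\psi~,
\end{equation}
which is homogeneous.

\section{A consistent truncation to four dimensions}\label{sec:ct}

\subsection{The ansatz and its consistency}

Take $a_\mu$, $\XX_i=X_i$, $\zeta^a$ and $\psi$ to depend on $x$ only. Inverting \eqref{hopfvars}, this is the ansatz
\begin{equation}\label{ansatz}
A=a_\mu\ed x^\mu+\frac{(X\times Pn)\cdot Dn}{\Delta}~,\qquad\xi=\frac{n\cdot X}{\rho\Delta}~,\qquad\zeta^a=\zeta^a(x)~,\qquad\Psi=\Delta^{-3/8}\psi(x)~,
\end{equation}
with the spinor referred to the frame of section \ref{sec:fermions}.

Let $L=\sqrt{-\gamma}\,\Tr(\LL_H+\LL_f)$ and let $\phi$ be any of the new fields. The $K_i$ preserve the measure, so the six-dimensional equations of motion are
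\begin{equation}\label{EL}
\frac{\pd L}{\pd\phi}-\pd_\mu\frac{\pd L}{\pd(\pd_\mu\phi)}-K_i\frac{\pd L}{\pd(K_i\phi)}=0~.
\end{equation}
Each partial derivative of $L$ is homogeneous, and is therefore independent of $n$ on the ansatz. The last term vanishes. The first two are the equations of motion of the four-dimensional Lagrangian obtained from $L$ by setting $K_i\to0$. Hence \eqref{ansatz} solves all the six-dimensional equations if and only if the four-dimensional equations hold. This proves the main result.

The reduced action is $-(4\pi/g_{{\rm ym}_6}^2)\int\Tr(\LL_H+\LL_f)\,\epsilon_4$, with the replacements
\begin{equation}\label{subs}
\begin{gathered}
\bF_{\mu\nu}\to2\pd_{[\mu}a_{\nu]}+[a_\mu,a_\nu]-R_{\mu\nu}\cdot X~,\qquad\bF_\mu\to D_\mu X~,\qquad\DD_i\zeta\to[X_i,\zeta]~,\\
\bB_i\to X_i+\half\epsilon_{ijk}[X_j,X_k]~,\qquad\CC\to\half X_iX_i+X_1[X_2,X_3]~.
\end{gathered}
\end{equation}
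For example, $\bB P\bB$ and $\CC$ combine to give the quadratic and cubic potential
\begin{equation}\label{Xpot}
\frac1{2\rho}\,X(P-\tr Q)X+\frac{\tr P-\tr Q}{\rho}\,X_1[X_2,X_3]~.
\end{equation}
The first term mirrors the mass term for $\zeta$ in \eqref{U}, although the two triplets have quite different origins in six dimensions.

Magnetic flux on the sphere can be included. Let $A^D$ be a Dirac monopole whose field strength is $\mathsf m/2$ times the round area form, and set
\begin{equation}
\XX_i^{(0)}=A^D(K_i)+\half\mathsf m\,n_i~,\qquad a_\mu^{(0)}=\half\epsilon_{ijk}W_\mu^{ij}\XX_k^{(0)}~,\qquad\zeta=\psi=0~.
\end{equation}
The definition of $\bB$ does not involve the background, so we may evaluate it from \eqref{dictionary} with $P=\mathbf 1$ and $\rho=1$. It vanishes. By \eqref{algebra} the other field strengths vanish too, so this is a solution on every background in our class. In the centralizer of $\mathsf m$, the central fields obey decoupled linear equations. We may therefore add to this solution any solution of the form \eqref{ansatz} that commutes with $\mathsf m$. The same applies to any other abelian solution, such as the Higgs vev allowed in \cite{DR}.

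\subsection{Examples}

\paragraph{Einstein backgrounds.} Let $T=\mathbf 1$ and $W=\varphi=\chi=0$. The cubic term in \eqref{Xpot} vanishes and all six scalars have $m^2=-2$. The Gauss equation gives $M_4$ the scalar curvature $-20+8=-12$, so this is the conformal mass. The truncation is thus conformally coupled $\mathcal N=4$ SYM on $M_4$, for every reflection-symmetric Einstein background. This includes the AdS black brane. On $AdS_5$ itself, \eqref{ansatz} reproduces the bosonic ansatz of \cite{DR}, with $\xi=-r\Phi^y$ and $X=-\vec\XX/r$ in their notation.

\paragraph{Plasmas.} The planar charged black holes of \cite{ten} satisfy \eqref{sigma} when only $W^{12}$ and $W^{56}$ are turned on. So does the anisotropic plasma of \cite{MT}, with the defect placed at the zero of its linear axion. There the cubic term in \eqref{U} is active.

\paragraph{Coulomb branch flows.} The solutions of \cite{CGubLP} are
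\begin{equation}
\ed s_5^2=f^{1/6}\ed s^2(\mathbb R^{1,3})+\frac{\ed v^2}{4f^{1/3}}~,\qquad T=f^{1/6}\,\mathrm{diag}(s_I^{-1})~,\qquad s_I=v+\ell_I^2~,\qquad f=\prod_Is_I~.
\end{equation}
Let $\sigma$ reflect one spatial direction. For generic $\ell_I$ the wrapped sphere has no continuous isometry. Take $\zeta=0$ and let $X$ depend on $v$ only. With $b=\sqrt{s_4s_5s_6}$, the reduced Lagrangian is
\begin{equation}
\sqrt{-\gamma}\,\LL_H=b\sum_i\Big(s_i(D_vX_i)^2+\frac{\bB_i^2}{4s_i}\Big)-(\pd_vb)\,\CC\ \simeq\ b\sum_is_i\Big(D_vX_i+\frac{\bB_i}{2s_i}\Big)^2~.
\end{equation}
In the gauge $a_v=0$, the squares vanish when $x_i=\sqrt{s_i}\,X_i$ solves Nahm's equations,
\begin{equation}
\frac{\ed x_i}{\ed\nu}=\half\epsilon_{ijk}[x_j,x_k]~,\qquad\nu=\frac12\int_v^\infty\frac{\ed v}{\sqrt{s_1s_2s_3}}~.
\end{equation}
Every solution uplifts through \eqref{ansatz} to an exact solution of the six-dimensional theory.

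This example also checks the ansatz. The flat coordinates along the D5-branes are $r_i=\sqrt{s_i}\,n_i$, and $\nu(\vec r\,)$ is the potential of a charged conducting ellipsoid. For constant commuting $x_i$, \eqref{ansatz} gives the coordinate displacement $f^{-1/12}\xi=-x_i\,\pd\nu/\pd r_i$. This is harmonic, as the abelian Bogomolny equation requires.

\subsection{Massive defects}

A defect separated from the D3-branes is not reflection symmetric, but the Hopf variables still apply. Consider any extremal D3-brane background with harmonic function $H(\vec r,\vec z)$. Place the D5-branes along $\mathbb R^{1,2}$ and $\vec r$, at $\vec z=\vec z_0$. Suppose that $H(\vec r,\vec z_0)$ depends only on $r=|\vec r\,|$. The case $H=(r^2+z_0^2)^{-2}$ is the one in \cite{DR}.

The induced volume element is independent of $H$, so the scalars $\Phi^y$ and $\Phi^z$ have no mass terms. The five-form coupling completes the square $(\vec B-\vec D\Phi^y)^2/2H$, where $\vec B$ is the magnetic field on the flat $\mathbb R^3$ \cite{DR,DR2}. Set $\XX_i=A(K_i)-rn_i\Phi^y$. Then \eqref{dictionary}, with $P=\mathbf 1$, $\rho=1$ and $\xi=-r\Phi^y$, gives
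\begin{equation}
\bB+r\bF_r=(B-r^2D_r\Phi^y)\,n+r\,(n\times f_r-\nabla\Phi^y)=r^2(\vec B-\vec D\Phi^y)~.
\end{equation}
This is Kronheimer's relation between monopoles and circle-invariant instantons \cite{Kron}. Let $\mu,\nu$ now be flat indices on $\mathbb R^{1,2}$. With respect to $\ed^3x\,\ed r\,\omega$, the Lagrangian is
\begin{align}
&r^2H\Big(\tfrac14F_{\mu\nu}^2+\half(D_\mu\Phi^z)^2+\tfrac14[\Phi^z,\Phi^z]^2\Big)+\frac{r^2}2\Big(F_{\mu r}^2+(D_r\Phi^z)^2\Big)\nonumber\\
&\qquad+\half\bF_\mu^2+\half(\DD_i\Phi^z)^2+\frac{(\bB+r\bF_r)^2}{2r^2H}~,
\end{align}
which is homogeneous.

The argument of section \ref{sec:fermions} also carries over. The five-form now has components with two normal legs, and the branes have a traceless second fundamental form. Neither representation occurs in \eqref{decomp}, so \eqref{Lf} keeps its form. The vectors $K_i-rH^{1/2}n_i\,\pd_y$ have Gram matrix $r^2H^{1/2}\delta_{ij}$ and take the place of the middle entry in \eqref{frame}. The truncation is therefore consistent for every such $H$.

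\subsection{Where the truncation fails}

One might hope to drop the reflection symmetry and ask only that the probe solve its equations of motion. This is not enough, even in $AdS_5\times S^5$. Let $M_4$ be a minimal hypersurface with extrinsic curvature $\Theta_{\mu\nu}$, and wrap a round equatorial $S^2$. The only change in appendix \ref{app:myers} is that the expansion of $\sqrt{-\gamma}$ contains $\Ric_{yy}+\Theta_{\mu\nu}\Theta^{\mu\nu}$ in place of $\Ric_{yy}$. Hence
\begin{equation}
\LL_6\simeq\LL_H-\half\Theta_{\mu\nu}\Theta^{\mu\nu}\,(n\cdot\XX)^2~.
\end{equation}
On the ansatz, the $\XX_i$ equation sets $\Theta_{\mu\nu}\Theta^{\mu\nu}\,n_i\,(n\cdot X)$ equal to a quantity independent of $n$. This forces $X=0$ wherever $\Theta_{\mu\nu}\Theta^{\mu\nu}\ne0$.

For an explicit case, take the metric $r^2\ed s^2(\mathbb R^{1,3})+\ed r^2/r^2$ and the profile $x^3=\eta(r)$ with
\begin{equation}
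\frac{r^6\,\pd_r\eta}{\sqrt{1+r^4(\pd_r\eta)^2}}=C\ne0~.
\end{equation}
Its principal curvatures are $(1,1,1,-3)\,C/r^4$ up to an overall sign. It is minimal, and $\Theta_{\mu\nu}\Theta^{\mu\nu}=12C^2/r^8$.

The probe approximation cannot be dropped either, as long as the closed string ansatz is unchanged. That ansatz depends smoothly on the point of $S^5$, whereas the stress tensor and charge of the branes are supported at $Y^a=0$.

\section{Conclusions and future directions}\label{sec:future}

We have shown that the Yang--Mills theory on probe D5-branes truncates consistently to four dimensions on every reflection-symmetric solution of the sector of gauged supergravity without three-form flux. The modes that are kept are singlets under the left action of $SU(2)$ on an auxiliary three-sphere. Classical solutions for the flavor current multiplet, including its solitons, can therefore be studied in these states without reference to the internal space.

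Two problems remain open.

\paragraph{Three-form fluxes.} The reflection extends to the full maximal theory, and we expect \eqref{identity} to extend with it. We have not shown this. A direct proof would need the complete uplift of \cite{BHS} and the couplings of the branes to $B_2$, $C_2$ and $C_6$. The description of orientifolds in exceptional field theory \cite{BMT} may offer a shorter route.

\paragraph{Boundary terms.} We discarded total derivatives, which do not affect consistency. They do matter for holographic correlators. In $AdS_4$ they were fixed in \cite{DR} by the variational principle and supersymmetry. Repeating that analysis with supergravity sources would turn the reduced action into a generating functional for mixed correlators of the flavor currents and the reflection-even operators dual to these supergravity fields.

\appendix

\section{Second-order expansion of the Myers action}\label{app:myers}

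Here we derive \eqref{L6}. There are no terms linear in the open string fields, by the reflection symmetry.

\subsection{DBI terms}

From \eqref{metric}, the induced and normal metrics on $M_6$ are
\begin{equation}\label{induced}
\Delta^{1/2}\gamma_{\mu\nu}\ed x^\mu\ed x^\nu+\Delta^{-1/2}Dn\,P^{-1}Dn~,\qquad G_{yy}=\Delta^{1/2}~,\qquad G_{ab}=\Delta^{-1/2}Q^{-1}_{ab}~.
\end{equation}
By \eqref{spheremetric}, $e^{\varphi/2}$ times the induced volume form is $\rho\Delta\,\epsilon_4\wedge\omega$. The Kalb--Ramond field vanishes, and so do the mixed tangent-normal components of $G$ on $M_6$. The DBI action therefore contributes
\begin{equation}\label{DBI}
\rho\Delta\Big(\tfrac14e^{-\varphi}F_{\alpha\beta}F^{\alpha\beta}+\tfrac14e^{\varphi}[\Phi_m,\Phi_{m'}][\Phi^m,\Phi^{m'}]\Big)+\VV~.
\end{equation}
Indices are contracted with $G$, and $\VV$ is the part of $e^{\varphi/2}$ times the displaced volume element that is quadratic in $\Phi$. The first term equals
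\begin{equation}
\frac1{\rho p}\Big(\tfrac14F_{\mu\nu}F^{\mu\nu}+\half\langle f_\mu,f^\mu\rangle+\half p\Delta B^2\Big)~.
\end{equation}
Since $e^\varphi=\rho^2p$, the second gives the quartic commutator terms in $\LL_{\rm IV}$ and $\UU$.

To find $\VV$ we may treat the scalars as commuting and covariantize at the end. The displaced brane sits at $y=\xi$, $Y^a=\zeta^a$, $Y^i=\sqrt{1-\zeta^2}\,n^i$. Completing the square with the block form of $T$ gives, to second order,
\begin{align}
DY\,T^{-1}DY&=DY^i\,\big(P+\half\xi^2P''\big)^{-1}_{ij}\,DY^j+\varpi\,Q^{-1}\varpi~,\nonumber\\
\varpi&=D\zeta-\xi\,E^Tn-\xi\,N^TP^{-1}Dn~,\nonumber\\
DY^i&=\sqrt{1-\zeta^2}\,Dn^i-n^i\zeta^a\,\nabla\zeta^a\cdot Dn+\cdots~,\nonumber\\
\delta\Delta&=-\Delta\zeta^2+\half\xi^2\,nP''n+2\xi\,nN\zeta+\zeta Q\zeta~.
\end{align}
The dots are second-order terms proportional to $\ed x^\mu$.

Every change in the induced metric is of second order, so the relative change in volume is half its trace. The dots are off-diagonal and do not contribute. Apart from the terms $\ed\xi^2$ and $\varpi^2$, the contributions are
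\begin{align}
\text{warp factor:}\quad&\delta\Delta/2\Delta~,\nonumber\\
\gamma\text{ and the dilaton:}\quad&\xi^2\big(-\half\Ric_{yy}+\tfrac14\varphi''\big)~,\nonumber\\
P''\text{, through \eqref{spheremetric}:}\quad&\tfrac14\xi^2\big(nP''n/\Delta-\tr P^{-1}P''\big)~,\nonumber\\
DY^i\text{:}\quad&-\zeta^2-\Delta^{-1}\zeta^a\langle P^{-1}n,\nabla\zeta^a\rangle~.
\end{align}
We used $\Ric_{yy}=-\half\gamma^{\mu\nu}\gamma''_{\mu\nu}$. Note also that $\langle P^{-1}n,\nabla\zeta^a\rangle=-nP\nabla\zeta^a$. Adding the $\ed\xi^2$ and $\varpi^2$ terms and multiplying by $\rho\Delta$, we find
\begin{align}
\VV/\rho={}&\half\Delta\big(D_\mu\xi D^\mu\xi+\langle\nabla\xi,\nabla\xi\rangle\big)+\half\mathcal M\,\xi^2
+\half Q^{-1}_{ab}\big(D_\mu\zeta^aD^\mu\zeta^b+\langle\nabla\zeta^a,\nabla\zeta^b\rangle\big)\nonumber\\
&+\xi\big(nN\zeta-nE^\mu Q^{-1}D_\mu\zeta-Q^{-1}_{ab}\langle P^{-1}N_a,\nabla\zeta^b\rangle\big)\nonumber\\
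&+\half\zeta Q\zeta-\tfrac32\Delta\zeta^2+\zeta^a\,nP\nabla\zeta^a~,\label{Vexp}
\end{align}
where
\begin{equation}
\mathcal M=nP''n-\half\Delta\tr P^{-1}P''-\Delta\Ric_{yy}+\half\Delta\varphi''+n\mathcal En+\Delta\tr P^{-1}\mathcal N-n\mathcal Nn~.
\end{equation}
The last three terms of $\mathcal M$ come from $\varpi^2$. By \eqref{ibp0}, the last line of \eqref{Vexp} is $\simeq\half\zeta(Q-\tau)\zeta$.

Now insert \eqref{Ppp}--\eqref{phipp}. All terms containing $\mathcal N$, $\mathcal E$, $\lambda$ or $\chi'$ cancel, and
\begin{equation}
\mathcal M=n\Pi n-\half\Delta\tr P^{-1}\Pi-\half\Delta\,D_\mu D^\mu\varphi~.
\end{equation}
To evaluate this with \eqref{Pi}, we use $\pd_\mu\ln\rho=\half(\pd_\mu\varphi-\tr j_\mu)$ and $\WW^{(r)}v=v\times R$. With spacetime indices suppressed, the latter gives
\begin{equation}
n\WW^{(r)}P^{-1}\WW^{(r)}n=-\langle R,R\rangle/p~,\qquad\tr\big(P^{-1}\WW^{(r)}\big)^2=-2\,RPR/p~.
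\end{equation}
Therefore
\begin{equation}
\mathcal M=\frac1{2p}(nPR_{\mu\nu})(nPR^{\mu\nu})-nP(D_\mu\hat\jmath^\mu)n+4\Delta_3-2t\Delta_2+\Delta(t\tau-2\tr P^2)~.
\end{equation}
This accounts for the $\xi^2$ terms in $\LL_{\rm I}$, $\LL_{\rm II}$ and $\LL_{\rm III}$.

\subsection{Ramond--Ramond terms}

The nonzero potentials are $C_0$, $C_4$ and $C_8$, and we choose them to be odd under the reflection. Only the pullbacks of $C_4\wedge F$ and $\iota_\Phi\iota_\Phi C_8$ contribute at second order. The pullback of $C_4$ begins with $\iota_\Phi F_5+D(\iota_\Phi C_4)$, and the second piece drops out by the Bianchi identity. The $C_8$ term is the dielectric coupling of \cite{Myers}. Thus we must add to $\LL_6\,\epsilon_4\wedge\omega$ the six-form
\begin{equation}\label{WZ}
F\wedge\iota_\Phi F_5\pm\tfrac16\,\Phi^m[\Phi^{m'},\Phi^{m''}]\,\iota_m\iota_{m'}\iota_{m''}\big(e^{2\varphi}\star_{10}\ed\chi\big)~.
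\end{equation}
The two signs can be chosen freely, using $\Phi\to-\Phi$ and $\chi\to-\chi$. Our $\Phi$ has the opposite sign to that of \cite{DR}.

In the second term the metric factors multiply to $\Delta p^{-1/2}\cdot\Delta^{-3/4}(\det Q)^{-1/2}\cdot\Delta^{-1/4}=1$. This gives the cubic term in \eqref{U}.

For the first term, let $\beta$ be a $k$-form along $M_4$. Then $\star\beta=(-1)^k\ed y\wedge\star_4\beta$ and $\star(\ed y\wedge\beta)=\star_4\beta$. On $M_6$, \eqref{Lambda} and \eqref{starLambda} give
\begin{align}
\iota_yF_5&=(2\Delta_2-t\Delta)\,\epsilon_4-\star_4(jn)_i\wedge Dn^i-\half{\star_4\GG}_{ij}\wedge Dn^i\wedge Dn^j~,\nonumber\\
\iota_aF_5&=(Q^{-1}N^Tn)_a\,\epsilon_4-\star_4\hat E_{ia}\wedge Dn^i+Z_a\wedge\omega~.
\end{align}
The terms omitted in \eqref{starLambda} have too many factors of $DY$ to contribute. We have $Dn^i\wedge Dn^j=\epsilon_{ijk}n^k\omega$ and $\GG_{ij}=p^{-1}\epsilon_{ijk}(PR)_k$. The coefficient of $\epsilon_4\wedge\omega$ in $F\wedge\iota_\Phi F_5$ is therefore
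\begin{align}
&\xi\Big[(2\Delta_2-t\Delta)B+(n\times f_\mu)\cdot j^\mu n-\frac1{2p}F^{\mu\nu}\,nPR_{\mu\nu}\Big]\nonumber\\
&\qquad+B\,nNQ^{-1}\zeta+(n\times f_\mu)\cdot\hat E^\mu\zeta+\zeta^aF\diamond Z_a~.
\end{align}
These are the remaining terms of \eqref{L6}.

\section{Some identities on the two-sphere}\label{app:sphere}

A symmetric invertible matrix $M$ satisfies $Mu\times Mv=(\det M)\,M^{-1}(u\times v)$. Taking $M=P^{1/2}$ proves the second equality in \eqref{bracket}. Taking $M=P^{-1/2}$ gives the determinant of the metric $k=\ed n\,P^{-1}\ed n$. In two dimensions the inverse metric follows by a quarter turn and division by the determinant. Thus
\begin{equation}\label{spheremetric}
\mathrm{vol}_k=(\Delta/p)^{1/2}\,\omega~,\qquad k^{-1}(u,v)=\Delta^{-1}\langle u,v\rangle~.
\end{equation}

From $K_in_l=\epsilon_{ikl}n_k$ one finds $K\times Pn=(P-\tau)n$. Hence, with gauge-covariant derivatives understood,
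\begin{equation}\label{curl}
K\times(\xi Pn)=(n\times\nabla\xi)\times Pn+\xi\,(P-\tau)n=w+\xi\,(P-\tau)n~.
\end{equation}

The remaining formulae follow from $\nabla_in_j=\delta_{ij}-n_in_j$. The tangential part of $Pn$ has divergence $\tau-3\Delta$, so
\begin{equation}\label{ibp0}
\zeta^a\,nP\nabla\zeta^a\simeq-\half(\tau-3\Delta)\,\zeta^2~.
\end{equation}
For any three-vector $v(n)$, the vector $\mathsf V=\Delta v-(n\cdot v)Pn$ is tangent to the sphere, and $w\cdot v=\mathsf V\cdot\nabla\xi$. Its divergence is
\begin{equation}
\nabla_i\mathsf V_i=v\cdot(P-\tau)n+\Delta\nabla_iv_i-n_i\,nP\nabla v_i=v\cdot(P-\tau)n+\langle P^{-1}e_i,\nabla v_i\rangle~.
\end{equation}
Therefore
\begin{equation}\label{ibp1}
w\cdot v\simeq-\xi\Big[v\cdot(P-\tau)n+\langle P^{-1}e_i,\nabla v_i\rangle\Big]~.
\end{equation}
For $v=P^2n$ the divergence equals $\Delta\tr P^2-\tau\Delta_2$, and so
\begin{equation}\label{ibp2}
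2\xi\,wP^2n=\mathsf V\cdot\nabla(\xi^2)\simeq\xi^2\big(\tau\Delta_2-\Delta\tr P^2\big)~.
\end{equation}

\end{document}
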